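# Sharp dissipativity and blow-up criteria for elliptic equations with dynamical boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gal and Meyries proved well-posedness, existence of a finite-dimensional attractor and convergence to equilibrium for semilinear elliptic equations with dynamical boundary conditions. They assume that the bulk nonlinearity is globally Lipschitz and, for the long-time results, that the boundary source is at most linear. We remove both restrictions. For an arbitrary superlinear bulk absorption we give a spectral criterion for the existence of an attractor, together with its converse. The criterion involves the mean curvature of the boundary and the surface diffusion. We also prove a sharp Osgood criterion for blow-up. For critically balanced powers, strong surface diffusion creates an attractor exactly when every boundary component has negative total mean curvature.

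## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded smooth domain with boundary $\Gamma$ and outer normal $\nu$. Let $H$ be the sum of the principal curvatures of $\Gamma$, positive for balls. Let $d\in C^\infty(\overline\Omega)$ be positive, and let $\delta\in C^\infty(\Gamma)$ be either positive or identically zero. For $f,g\in C^\infty(\mathbb R)$ and $\lambda\in\mathbb R$ put
$$A=-\operatorname{div}(d\nabla\,\cdot),\qquad A_\Gamma=-\operatorname{div}_\Gamma(\delta\nabla_\Gamma\,\cdot),\qquad h(s)=\lambda s-f(s).$$
Writing $\varphi=u|_\Gamma$, we study
$$Au+h(u)=0\ \text{ in }\Omega,\qquad \varphi_t+A_\Gamma\varphi+d\,\partial_\nu u=g(\varphi)\ \text{ on }\Gamma,\qquad \varphi(0)=\varphi_0. \tag{1}$$

### Previous results

Building on Escher [E], Gal and Meyries [GM] assume that $|f'|\le c_f$ and that $\lambda\ge c_f$ is sufficiently large. They prove the following.

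* Problem (1) is locally well posed in $W^{2-2/p,p}(\Gamma)$ if $\delta>0$ and in $W^{1-1/p,p}(\Gamma)$ if $\delta\equiv0$, where $p>n$. Their Theorem 4.9 allows quasilinear surface diffusion and general coupling.
* There is a finite-dimensional global attractor if $sg(s)\le c_g(1+s^2)$ and a linear Steklov-type form is positive (Theorem 5.16).
* Every solution converges if, in addition, $f,g$ are analytic, $d$ is constant and $\delta\in\{0,1\}$ (Theorem 5.25).
* For constant coefficients and $g(s)\sim c|s|^{q-1}s$, all solutions are global if and only if $c\le0$ or $q\le1$ (Theorem 5.12).

Dimension bounds were developed in [G]. For $h=0$, Osgood-type conditions are in [K, CE, GM]. For non-Lipschitz $f$, uniqueness and continuation can fail [FP]. An $L^2$ gradient-flow theory of nonlinear Dirichlet-to-Neumann operators is given in [CHK, AH], and a small-data theory in the half-space in [FM].

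Casal, Díaz, Díaz and Vegas [CDDV] treat superlinear absorption on a ball without surface diffusion. They study blow-up when $g$ dominates $(2\int_0^sh)^{1/2}$ at leading order. The analogous balance for the heat equation with nonlinear flux goes back to [CFQ, RT].

I know of no earlier result that decides dissipativity of (1) when absorption and source cancel at leading order, or that gives a sharp blow-up criterion for general $h$.

### Results

Let $\lambda_D>0$ be the first Dirichlet eigenvalue of $A$. Our only standing assumption is
$$\sup f'<\lambda+\lambda_D,\qquad\text{that is,}\qquad h'\ge-\ell\ \text{ for some }\ell\in[0,\lambda_D). \tag{H}$$
The threshold is optimal. If $h(s)=-\lambda_Ds$, testing with the first Dirichlet eigenfunction shows that the elliptic equation has no solution with positive boundary values.

**Theorem A.** For every $\varphi_0\in C(\Gamma)$, problem (1) has a unique maximal solution
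$$u\in C([0,T)\times\overline\Omega)\cap C^\infty((0,T)\times\overline\Omega).$$
The solutions form a local semiflow on $C(\Gamma)$, and $T<\infty$ implies $\|\varphi(t)\|_\infty\to\infty$.

If $f,g$ are real analytic, every bounded solution converges to an equilibrium $u_*$. More precisely, there is $\theta>0$ such that $\|u(t)-u_*\|_{C^k(\overline\Omega)}\le C_kt^{-\theta}$ for all $k$ and $t\ge1$.

For $s\ge0$ define $h_\pm(s)=\pm h(\pm s)$, $g_\pm(s)=\pm g(\pm s)$, and
$$P_\pm(s)=\Big(2\int_0^s\max(h_\pm,0)\Big)^{1/2},\qquad Q_\pm(s)=\frac1{P_\pm(s)}\int_0^sP_\pm ,$$
with $Q_\pm=0$ where $P_\pm=0$. Note that $0\le Q_\pm(s)\le s$. The *effective reaction* is
$$r_\pm(x,s)=g_\pm(s)-\sqrt{d(x)}\,P_\pm(s)+H_d(x)Q_\pm(s),\qquad H_d=dH+\tfrac12\partial_\nu d .$$
For $V\in C(\Gamma)$ let
$$\mu(V)=\inf\Big\{\int_\Gamma\big(\delta|\nabla_\Gamma\psi|^2-V\psi^2\big):\ \psi\in C^\infty(\Gamma),\ \|\psi\|_{L^2}=1\Big\}.$$
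Thus $\mu(V)=-\max V$ if $\delta\equiv0$. Consider the following conditions.

**(S$_\pm$)** $h_\pm(s)/s\to\infty$, and there is $V\in C(\Gamma)$ with $\mu(V)>0$ such that $r_\pm(x,s)\le V(x)s$ on $\Gamma$ for all large $s$.

**(L$_\pm$)** There are $a_0,b_0\in\mathbb R$ and $\eta>0$ such that $\liminf_{s\to\infty} h_\pm(s)/s\ge a_0$, $\limsup_{s\to\infty} g_\pm(s)/s\le b_0$, and
$$\int_\Omega(d|\nabla z|^2+a_0z^2)+\int_\Gamma(\delta|\nabla_\Gamma z|^2-b_0z^2)\ge\eta\int_\Gamma z^2\qquad\text{for all } z\in C^\infty(\overline\Omega).$$

**Theorem B (main theorem).**

**(a)** Suppose that, for each sign, (S$_\pm$) or (L$_\pm$) holds. Then all solutions are global, and there are $C,c>0$ with
$$\|\varphi(t)\|_\infty\le Ce^{-ct}\|\varphi_0\|_\infty+C. \tag{2}$$
The semiflow has a global attractor $\mathcal A\subset C^\infty(\Gamma)$, which is the unstable set of the set of equilibria. In every $C^k(\Gamma)$ norm, $\mathcal A$ has finite fractal dimension and attracts the bounded subsets of $C(\Gamma)$. If $f,g$ are analytic, every solution converges as in Theorem A.

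**(b)** Suppose that, for one sign, $h_\pm(s)/s\to\infty$. Suppose also that there are $V\in C(\Gamma)$ and $0\le\psi\in C^\infty(\Gamma)$ such that
$$\int_\Gamma(\delta|\nabla_\Gamma\psi|^2-V\psi^2)<0,\qquad r_\pm(x,s)\ge V(x)s\ \text{ on }\operatorname{supp}\psi\text{ for all large }s.$$
Then there is no $R$ such that all solutions with smooth data are global and satisfy $\limsup_{t\to\infty}\|\varphi(t)\|_\infty\le R$. In particular, there is no global attractor.

Suppose, for instance, that $h$ is superlinear and $r_\pm(\cdot,s)/s\to V_\pm$ uniformly. Then an attractor exists if $\min_\pm\mu(V_\pm)>0$ and does not exist if $\min_\pm\mu(V_\pm)<0$. The case of equality is not decided here.

The hypotheses of [GM, Theorems 5.16 and 5.25] imply (H) and (L$_\pm$), so part (a) contains both theorems. Condition (S$_\pm$) imposes no upper bound on the growth of the nonlinearities, no regular variation and no Keller–Osserman condition.

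**Theorem C.** Let $d_0=\min_\Gamma d$ and $d_1=\max_\Gamma d$. Let $\beta$ be positive, continuous and nondecreasing.

**(a)** If $\int^\infty ds/\beta=\infty$ and, for both signs, $g_\pm-\sqrt{d_0}P_\pm\le\beta$ for large $s$, then all solutions are global.

**(b)** If $\int^\infty ds/\beta<\infty$ and, for one sign, $g_\pm-\sqrt{d_1}P_\pm\ge\beta$ for large $s$, then every solution with $\min_\Gamma(\pm\varphi_0)$ sufficiently large blows up in finite time.

In particular, let $d$ be constant and let $g_\pm-\sqrt dP_\pm$ be eventually monotone. Then all solutions are global if and only if
$$\int^\infty\frac{ds}{\max\{1,\ g_\pm(s)-\sqrt d\,P_\pm(s)\}}=\infty\quad\text{for both signs}.$$

For Lipschitz $f$ we have $P_\pm(s)=O(s)$, so (a) and (b) contain [GM, Theorem 5.12].

**Corollary D.** Let $d=1$ and let $\delta\ge0$ be constant. Suppose that, for large $|s|$, $f(s)=-a|s|^{p-1}s$ and $g(s)=|s|^{q-1}s$, where $a>0$ and $p,q>1$.

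1. If $p>2q-1$, or $p=2q-1$ and $a>q$, the conclusions of Theorem B(a) hold.
2. If $p<2q-1$, or $p=2q-1$ and $a<q$, some solutions blow up.
3. Let $p=2q-1$ and $a=q$. Then all solutions are global.
   * If $\int_{\Gamma_i}H\ge0$ for some component $\Gamma_i$ of $\Gamma$, there is no global attractor for any $\delta\ge0$.
   * Otherwise there is $\delta_*\in(0,\infty)$ such that there is no global attractor for $\delta<\delta_*$, while the conclusions of Theorem B(a) hold for $\delta>\delta_*$.

   Both alternatives occur in $\mathbb R^3$.

Section 6 extends well-posedness and Theorem C to quasilinear surface diffusion.

The main new ingredient is Proposition 2, a second-order estimate of the nonlinear Dirichlet-to-Neumann map for large nonconstant data and general $h$. Curvature corrections are familiar for large solutions [dPL] and singularly perturbed boundary layers [L, LMY], but we do not use those results. Theorem A is proved by standard methods, including Simon's [Si].

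## 2. The semiflow

### The elliptic problem

Since $\ell<\lambda_D$, the solution of $(A-\ell)e=1$, $e|_\Gamma=1$, is smooth and positive. If $c\ge-\ell$, then $(A+c)e\ge1$, so $A+c$ satisfies the maximum principle on every open subset of $\Omega$. By (H), sub- and supersolutions of $Au+h(u)=0$ can therefore be compared on every such subset.

For large $M$, the functions $-Me$ and $Me$ are a sub- and a supersolution. Hence each $\varphi\in C(\Gamma)$ is the trace of a unique solution $D\varphi\in C(\overline\Omega)\cap C^\infty(\Omega)$, and
$$D\varphi-D\psi\le e\,\max_\Gamma(\varphi-\psi)^+. \tag{3}$$

Let $E$ be the $A$-harmonic extension and $G$ the Dirichlet Green operator of $A$. Then
$$D\varphi=E\varphi-Gh(D\varphi). \tag{4}$$
Let $s=0$, or let $s>0$ be noninteger. Elliptic regularity in (4) shows that $D$ maps bounded subsets of $C^s(\Gamma)$ to bounded subsets of $C^s(\overline\Omega)$.

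On $C^s(\overline\Omega)$, the operator $I+Gh'(D\varphi)$ is a compact perturbation of the identity. It is injective by the maximum principle, hence invertible. By the implicit function theorem, $D:C^s(\Gamma)\to C^s(\overline\Omega)$ is smooth, and it is analytic if $h$ is.

The nonlinear Dirichlet-to-Neumann map is
$$N(\varphi)=d\,\partial_\nu D\varphi=\Lambda\varphi+B(\varphi),\qquad \Lambda=d\,\partial_\nu E,\quad B(\varphi)=-d\,\partial_\nu Gh(D\varphi).$$
Problem (1) becomes $\varphi_t+\mathcal M(\varphi)=0$, where
$$\mathcal M(\varphi)=A_\Gamma\varphi+N(\varphi)-g(\varphi)=L\varphi-F(\varphi),$$
$$L=A_\Gamma+\Lambda+1,\qquad F(\varphi)=\varphi+g(\varphi)-B(\varphi).$$
On each $C^s(\Gamma)$ as above, $F$ is smooth and bounded on bounded sets. By (3), it is Lipschitz on bounded subsets of $C(\Gamma)$.

### Existence and smoothing

We use the following standard linear facts [Se, T]. The operator $L$ is a positive self-adjoint elliptic pseudodifferential operator with positive principal symbol. Its order is $j=1$ if $\delta\equiv0$ and $j=2$ otherwise. It is an isomorphism $C^{s+j}(\Gamma)\to C^s(\Gamma)$ for noninteger $s>0$. For $1<q<\infty$, $\sigma\ge0$ and $0<t\le1$,
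$$\|e^{-tL}\|_{H^{s,q}\to H^{s+\sigma,q}}\le Ct^{-\sigma/j}.$$
Sobolev embedding with large $q$ gives
$$\|e^{-tL}\|_{C^s\to C^{s'}}\le Ct^{-3/4}\qquad(0<t\le1,\ \ 0\le s\le s'\le s+\tfrac12). \tag{5}$$

At a maximum point of a smooth $\varphi$ we have $A_\Gamma\varphi\ge0$ and $\Lambda\varphi\ge0$. So $e^{-tL}$ contracts the sup norm of smooth functions. By density it is a strongly continuous contraction semigroup on $C(\Gamma)$.

The contraction principle, applied to
$$\varphi(t)=e^{-tL}\varphi_0+\int_0^te^{-(t-t')L}F(\varphi(t'))\,dt', \tag{6}$$
gives a local semiflow on $C(\Gamma)$ with the stated blow-up alternative. Using (5) repeatedly in (6), on successively shorter time intervals, we obtain
$$\|\varphi\|_\infty\le R\ \text{ on }[t-\tau,t]\quad\Longrightarrow\quad\|D\varphi(t)\|_{C^k(\overline\Omega)}\le C(k,R,\tau). \tag{7}$$
For smooth $\varphi_0$, the same bootstrap gives $C^k$ bounds up to $t=0$.

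By interpolation, $\varphi$ is continuous in every $C^k(\Gamma)$ for $t>0$, and up to $t=0$ for smooth data. We may therefore differentiate (6), and then the equation repeatedly. This shows that $u=D\varphi$ is smooth for $t>0$. Conversely, every solution in the class of Theorem A satisfies (6). This proves the first part of Theorem A.

### Comparison and energy

**Lemma 1.** Let $\varphi,\psi$ be continuous on $[0,T]\times\Gamma$, and $C^1$ in $t$ and $C^2$ in $x$ for $t>0$. If $\varphi_t+\mathcal M(\varphi)\le0\le\psi_t+\mathcal M(\psi)$ and $\varphi(0)\le\psi(0)$, then $\varphi\le\psi$.

*Proof.* Suppose that at some time $t>0$ the function $\varphi-\psi$ has a positive maximum $m$ at $x_0$. By (3), $D\varphi-D\psi\le me$, with equality at $x_0$. Hence $N(\varphi)-N(\psi)\ge md\,\partial_\nu e$ at $x_0$. Also $A_\Gamma(\varphi-\psi)\ge0$ there.

Thus $(\varphi-\psi)_t\le Km$ at $(t,x_0)$, with $K$ independent of $t$ and $x_0$. So, for $\varepsilon>0$, there is no first time at which $\max(\varphi-\psi)=\varepsilon e^{(K+1)t}$. Let $\varepsilon\to0$. ∎

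Let $\Phi(s)=\int_0^sh$. For $\varphi\in C^{5/2}(\Gamma)$ define
$$\mathcal J(\varphi)=\int_\Omega\Big(\frac d2|\nabla D\varphi|^2+\Phi(D\varphi)\Big),\qquad \mathcal E(\varphi)=\mathcal J(\varphi)+\int_\Gamma\Big(\frac\delta2|\nabla_\Gamma\varphi|^2-\int_0^\varphi g\Big).$$
Integration by parts gives $\mathcal E'(\varphi)\eta=\int_\Gamma\mathcal M(\varphi)\eta$. Hence, along solutions,
$$\frac{d}{dt}\mathcal E(\varphi)=-\|\varphi_t\|_{L^2(\Gamma)}^2. \tag{8}$$

Adding to $D\varphi$ a Lipschitz function $z$ with zero trace increases the bulk integral by at least $\frac12\int_\Omega(d|\nabla z|^2-\ell z^2)\ge0$. So $D\varphi$ minimizes that integral among the Lipschitz extensions of $\varphi$.

## 3. The boundary flux for large data

The substitution $u\mapsto-u$ preserves (H) and exchanges the two signs. We therefore treat the sign $+$ and write $P,Q,r$ without subscripts.

**Proposition 2.**

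**(a)** For constant data $M\ge1$, we have $|N(M)-\sqrt d\,P(M)|\le CM$ on $\Gamma$.

Assume now that $h(s)/s\to\infty$ as $s\to+\infty$, and let $\psi\in C^\infty(\Gamma)$. As $M\to\infty$:

**(b)** If $\psi>0$, then uniformly on $\Gamma$,
$$N(M\psi)\ge\sqrt d\,P(M\psi)-H_dQ(M\psi)-o(M).$$

**(c)** If $\psi\ge0$, then
$$\mathcal J(M\psi)\le\int_\Gamma\int_0^{M\psi}\big(\sqrt d\,P(s)-H_dQ(s)\big)\,ds\,dS+o(M^2).$$

### Geometry

Let $\rho$ be the distance to $\Gamma$ in the metric $d^{-1}|dx|^2$. It is smooth in a collar $\{0\le\rho\le\rho_0\}$, where $d|\nabla\rho|^2=1$. Put $b=A\rho$.

The unit vector field $-\sqrt d\,\nabla\rho$ extends $\nu$, so its divergence on $\Gamma$ is $H$. Therefore
$$b=\sqrt d\,H+\partial_\nu\sqrt d=H_d/\sqrt d\qquad\text{on }\Gamma.$$

The flow of $d\nabla\rho$ gives coordinates $(y,\rho)\in\Gamma\times[0,\rho_0]$. The volume element $J\,d\rho\,dS(y)$ satisfies $J(y,0)=\sqrt{d(y)}$ and $\partial_\rho J=-bJ$. Thus
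$$J=\sqrt{d(y)}-H_d(y)\rho+O(\rho^2). \tag{9}$$
Write $\bar\psi(y,\rho)=\psi(y)$, so that $\nabla\bar\psi\cdot\nabla\rho=0$.

If $W'=-\omega(W)$ and $\sigma$ is a smooth function of $x$, then
$$-A[W(\sigma)]=d|\nabla\sigma|^2\,\omega\omega'+\omega\,A\sigma, \tag{10}$$
where $\omega$ and $\omega'$ are evaluated at $W(\sigma)$.

### The barrier

**Lemma 3.** Let $0<\psi\in C^\infty(\Gamma)$ and $\varepsilon\in(0,1)$. There is $\tau_0>0$ with the following property. If $M\ge1$, $x_0\in\Gamma$, $m=M\psi(x_0)$ and $M\le\tau_0P(m)$, then at $x_0$
$$N(M\psi)\ge\sqrt d\,P(m)-H_dQ(m)-\varepsilon(1+\sqrt d\,\psi)M.$$

*Proof.* Put $u=D(M\psi)$ and $\tau=M/P(m)\le\tau_0$. Unless stated otherwise, constants may depend on $\varepsilon$ and $\psi$ but not on $M$ or $x_0$. We decrease $\tau_0$ finitely many times.

By (3) there is $R$ with $|u|<RM$ on $\overline\Omega$. Put $\kappa=b(x_0)+\varepsilon$. Choose $r_0>0$, independent of $x_0$, such that $U=\Omega\cap\{|x-x_0|<r_0\}$ lies in the collar and $b\le\kappa-\varepsilon/2$ in $U$. Set $\zeta=R|x-x_0|^2/r_0^2$, and fix a constant
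$$K\ge|h(0)|+\ell R+\sup_U(|A\zeta|+\ell\zeta).$$

*Step 1: changing $h$ by $O(M)$ changes $P(m)$ and $Q(m)$ by only $O(\tau M)$.* The function
$$\hat h(s)=(h(s)+\ell s-KM)^+$$
is nondecreasing and locally Lipschitz, and $\hat h(0)=0$. Define $\hat P,\hat Q$ from $\hat h$ as $P,Q$ were defined from $h$.

On $[0,RM]$ we have $|\hat h-h^+|\le CM$. Hence $|\hat P^2-P^2|\le CM^2$ and $|\hat P-P|\le CM$ there. Moreover,
$$\hat Q(m)-Q(m)=\frac1{P(m)}\int_0^m(\hat P-P)+\hat Q(m)\Big(1-\frac{\hat P(m)}{P(m)}\Big).$$
It follows that $\hat P(m)=P(m)+O(\tau M)$ and $\hat Q(m)=Q(m)+O(\tau M)$.

*Step 2: the profile.* Put $\omega=\hat P-\kappa\hat Q$ and $\omega_0=\omega(m)$. For small $\tau_0$,
$$\omega_0=P(m)-\kappa Q(m)+O(\tau M),\qquad \tfrac12P(m)\le\omega_0\le2P(m). \tag{11}$$
Also $\omega\ge\hat P(m)-|\kappa|RM>0$ on $[m,RM]$.

Let $s_0\in[0,m)$ be the largest zero of $\hat h$. For $s>s_0$, the function $\omega$ is $C^1$. Since $(\hat P\hat Q)'=\hat P$, we have
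$$\omega'+\kappa=\hat P'\Big(1+\frac{\kappa\hat Q}{\hat P}\Big),\qquad \omega\omega'+\kappa\omega=\hat h\Big(1-\frac{\kappa^2\hat Q^2}{\hat P^2}\Big)\le\hat h. \tag{12}$$

Let $s_1$ be the largest zero of $\omega$ in $[s_0,m)$. Then $\omega(s)=O(s-s_1)$ as $s\downarrow s_1$, with a constant that may depend on $M$. If $s_1=s_0$, this holds because $\hat h$ is locally Lipschitz and $\hat Q(s)\le s-s_0$. Consequently the solution of
$$W'=-\omega(W),\qquad W(0)=m$$
never reaches $s_1$. It is a decreasing $C^2$ map $[-\sigma_0,\infty)\to(s_1,RM]$, where $\sigma_0>0$ is defined by $W(-\sigma_0)=RM$.

The set $\{s\le RM:\hat P(s)>|\kappa|RM\}$ is an interval containing $[m,RM]$. On it, (12) gives $\omega'\ge-|\kappa|$. To its left, $\omega\le2|\kappa|RM\le\omega_0$. Therefore, on $(s_1,RM]$,
$$\omega(s)\le\omega_0+|\kappa|(m-s)\ \text{ for }s\le m,\qquad \omega(s)\ge\omega_0-|\kappa|(s-m)\ \text{ for }s\ge m.$$
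Integrating the resulting linear differential inequalities for $W$ forwards and backwards from $0$ gives
$$W(t)\ge m-\omega_0t-C\omega_0t^2\qquad(t\ge-\sigma_0,\ |t|\le1). \tag{13}$$

*Step 3: a tilted supersolution.* Define
$$\vartheta=\Big(1-\frac{M^2}{\omega_0^2}\max d|\nabla\bar\psi|^2\Big)^{1/2},\qquad \sigma=\vartheta\rho-\frac M{\omega_0}\big(\bar\psi-\psi(x_0)\big).$$
Then $\alpha:=d|\nabla\sigma|^2$ satisfies $1-C\tau^2\le\vartheta^2\le\alpha\le1$, and $A\sigma=b+O(\tau)$. For small $\tau_0$ we thus have $A\sigma\le\alpha\kappa$ in $U$.

On $U'=U\cap\{\sigma>-\sigma_0\}$ put $w=W(\sigma)+M\zeta$. By (10) and (12),
$$-A[W(\sigma)]\le\alpha\hat h(W)+\omega\,(A\sigma-\alpha\kappa)\le\hat h(W).$$
Since $s_0<W\le RM$, assumption (H) and the choice of $K$ give
$$h(w)\ge h(W)-\ell M\zeta=\hat h(W)+KM-\ell W-\ell M\zeta\ge\hat h(W)+M|A\zeta|.$$
Hence $Aw+h(w)\ge0$ in $U'$.

*Step 4: comparison.* At points of $\partial U'$ where $|x-x_0|=r_0$ or $\sigma=-\sigma_0$, we have $w\ge RM>u$. The rest of $\partial U'$ lies in $\Gamma$. There
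$$m-\omega_0\sigma=M\psi,\qquad |\sigma|\le C\tau,\qquad \omega_0\sigma^2\le C\tau M|x-x_0|^2.$$
So (13) gives $w\ge M\psi-C\tau M|x-x_0|^2+M\zeta\ge M\psi$ for small $\tau_0$.

It follows that $w\ge u$ in $U'$. The set $U'$ contains all points of $\Omega$ near $x_0$, and $w(x_0)=m=u(x_0)$. Therefore, at $x_0$,
$$N(M\psi)\ge d\,\partial_\nu w=\sqrt d\,\vartheta\omega_0=\sqrt d\,\big(P(m)-\kappa Q(m)\big)+O(\tau M),$$
where we used (11). Finally, $\sqrt d\,\kappa=H_d+\varepsilon\sqrt d$ at $x_0$, and $Q(m)\le M\psi(x_0)$. The lemma follows for small $\tau_0$. ∎

### Proof of Proposition 2

**(b)** Superlinearity of $h$ implies $P(s)/s\to\infty$. So for each $\varepsilon$, Lemma 3 applies at every $x_0$ once $M$ is large.

**(a)** Take $\psi=1$ and $\varepsilon=1/2$ in Lemma 3. This gives the lower bound when $M\le\tau_0P(M)$. Otherwise $P(M)\le CM$. In that case we use $D(M)-D(0)\le Me$, with equality on $\Gamma$, which gives $N(M)\ge N(0)+Md\,\partial_\nu e\ge-CM$.

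For the upper bound, choose $R$ with $|D(M)|<RM$ for all $M\ge1$. Let $\kappa=\max|b|$ and $K>(R+1)/\rho_0$. On $[-RM,M]$ define
$$\tilde P(s)=\Big(K^2M^2+2\int_{-RM}^sh^+\Big)^{1/2},\qquad\omega(s)=\tilde P(s)+\kappa(s+RM).$$
Since $\omega\ge KM$, the solution of $W'=-\omega(W)$, $W(0)=M$, reaches $-RM$ at some $\rho_1<\rho_0$. By (10),
$$-A[W(\rho)]\ge\omega(\omega'-\kappa)\ge\tilde P\tilde P'\ge h(W).$$
Thus $W(\rho)\le D(M)$ in $\{0<\rho<\rho_1\}$, with equality on $\Gamma$. Hence $N(M)\le\sqrt d\,\omega(M)$. Since $h(s)\le h(0)+\ell|s|$ for $s\le0$, we have $\omega(M)\le P(M)+CM$.

**(c)** We use a layer competitor of Modica–Mortola type [Mo]. Fix $K>\max\psi/\rho_0$. The constants $C$ below do not depend on $K$. Put
$$\omega=\max(P,KM),\qquad Z(s)=\int_0^s\frac{dt}{\omega(t)},\qquad v=Z^{-1}\big((Z(M\bar\psi)-\rho)^+\big).$$
The function $v$ vanishes for $\rho\ge\max\psi/K$. Extended by zero, it is a Lipschitz extension of $M\psi$.

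Since $\omega$ is nondecreasing, on $\{v>0\}$ we have
$$d|\nabla v|^2=\omega(v)^2+\frac{\omega(v)^2}{\omega(M\bar\psi)^2}M^2d|\nabla\bar\psi|^2\le\omega(v)^2+CM^2.$$
Also $\Phi(v)\le P(v)^2/2$.

For fixed $y\in\Gamma$, put $m=M\psi(y)$ and use $s=v$ as the variable of integration, so that $\rho(s)=\int_s^mdt/\omega(t)$. Minimality of $D(M\psi)$ gives
$$\mathcal J(M\psi)\le\int_\Gamma\int_0^m\Big(P+\frac{(\omega-P)^2}{2\omega}\Big)J(y,\rho(s))\,ds\,dS+\frac{CM^2}K.$$

For fixed $K$ we have $\omega=P$ outside an interval $[0,o(M)]$, on which $(\omega-P)^2/\omega\le KM$. So the second term in the bracket contributes $o(M^2)$. By Fubini's theorem,
$$\int_0^mP(s)\rho(s)\,ds=\int_0^m\frac{PQ}{\omega}\,dt=\int_0^mQ\,dt+o(M^2),$$
uniformly in $y$. The left side is at most $m^2/2$, so $\int_0^mP\rho^2\,ds\le CM^2/K$.

Inserting (9), we obtain (c) with an additional error $CM^2/K$. Since $K$ is arbitrarily large, (c) follows. ∎

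## 4. Convergence of bounded solutions

We complete the proof of Theorem A. Let $f,g$ be analytic. Put $X=C^{5/2+j}(\Gamma)$ and $Y=C^{5/2}(\Gamma)$, and let $\|\cdot\|$ denote the norm of $L^2(\Gamma)$. By Section 2, the maps $F:Y\to Y$, $\mathcal M:X\to Y$ and $\mathcal E:X\to\mathbb R$ are analytic.

**Lemma 4.** If $\varphi_*\in X$ and $\mathcal M(\varphi_*)=0$, there are $\theta\in(0,\frac12)$ and $C$ such that
$$|\mathcal E(\varphi)-\mathcal E(\varphi_*)|^{1-\theta}\le C\|\mathcal M(\varphi)\|\qquad\text{for }\varphi\text{ near }\varphi_*\text{ in }X.$$

*Proof.* We first show that $F$ is $L^2$-Lipschitz on bounded subsets of $C(\Gamma)$. The operator $-d\,\partial_\nu G:L^2(\Omega)\to L^2(\Gamma)$ is bounded. By Green's formula its adjoint is $E$, so $E:L^2(\Gamma)\to L^2(\Omega)$ is bounded too.

For $\varphi_1,\varphi_2$ in a bounded set, write $D\varphi_1-D\varphi_2=E(\varphi_1-\varphi_2)+z$. Then $z\in H^1_0(\Omega)$ and
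$$(A+c)z=-cE(\varphi_1-\varphi_2)$$
for a function $c$ with $-\ell\le c\le C$. Testing with $z$ gives
$$\|D\varphi_1-D\varphi_2\|_{L^2(\Omega)}\le C\|\varphi_1-\varphi_2\|. \tag{14}$$
The claim now follows from the formula for $B$.

Choose $K$ such that $F$ has $L^2$-Lipschitz constant at most $K/2$ near $\varphi_*$. Let $\Pi$ be the spectral projection of $L$ for the eigenvalues at most $K$. Its range is a finite-dimensional space of smooth functions. Put $L_K=L+K\Pi$ and $\mathcal N=\mathcal M+K\Pi=L_K-F$. Since $L_K\ge K$, near $\varphi_*$ we have
$$\|\mathcal N(\varphi_1)-\mathcal N(\varphi_2)\|\ge\tfrac12\|L_K(\varphi_1-\varphi_2)\|,\qquad\|\mathcal M(\varphi_1)-\mathcal M(\varphi_2)\|\le3\|L_K(\varphi_1-\varphi_2)\|. \tag{15}$$

The derivative $\mathcal N'(\varphi_*):X\to Y$ is a compact perturbation of the isomorphism $L$, and it is injective by (15). So $\mathcal N$ has an analytic local inverse $\Theta$. Define $\gamma(\xi)=\mathcal E(\Theta(\xi))$ for $\xi\in\operatorname{ran}\Pi$ near $\xi_*=K\Pi\varphi_*$. Łojasiewicz's gradient inequality for analytic functions of finitely many variables gives
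$$|\gamma(\xi)-\gamma(\xi_*)|^{1-\theta}\le C|\nabla\gamma(\xi)|$$
near $\xi_*$, for some $\theta\in(0,\frac12)$.

Given $\varphi$ near $\varphi_*$, put $\xi=K\Pi\varphi$ and $\tilde\varphi=\Theta(\xi)$. Then $\mathcal N(\varphi)-\mathcal N(\tilde\varphi)=\mathcal M(\varphi)$. By (15), $\|\varphi-\tilde\varphi\|\le C\|\mathcal M(\varphi)\|$, and $\|\mathcal M\|\le7\|\mathcal M(\varphi)\|$ on the segment joining $\varphi$ and $\tilde\varphi$. Hence
$$|\mathcal E(\varphi)-\gamma(\xi)|\le C\|\mathcal M(\varphi)\|^2,\qquad|\nabla\gamma(\xi)|\le C\|\mathcal M(\tilde\varphi)\|\le C\|\mathcal M(\varphi)\|.$$
Since $2(1-\theta)>1$, these estimates prove the lemma. ∎

Let $\varphi$ be a bounded solution. By (7), its orbit for $t\ge1$ is precompact in $X$. By (8) and LaSalle's principle, its limit set is a compact set of equilibria on which $\mathcal E$ has a constant value $\mathcal E_\infty$. By compactness, Lemma 4 holds with a single pair $\theta,C$ near this set, and hence along the solution for large $t$.

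Put $y=\mathcal E(\varphi)-\mathcal E_\infty\ge0$. If $y$ vanishes at some time, the solution is stationary from then on. Otherwise, for large $t$,
$$-(y^\theta)'\ge c\|\varphi_t\|,\qquad y'\le-cy^{2-2\theta}.$$
So $\varphi(t)$ converges in $L^2(\Gamma)$ to an equilibrium $\varphi_*$, and
$$\|\varphi(t)-\varphi_*\|\le Cy^\theta\le Ct^{-\theta/(1-2\theta)}.$$
By (14) and interpolation with the bounds (7), we obtain the rate $t^{-\theta}$ in every $C^k(\overline\Omega)$. This proves Theorem A. ∎

## 5. Dissipativity and blow-up

### Proof of Theorem B(a)

We claim that there are a smooth $\psi>0$ and constants $c,M_0>0$ such that
$$\mathcal M(M\psi)\ge cM\psi\qquad\text{for all }M\ge M_0. \tag{16}$$

*Assume (S$_+$).* Increasing $V$ slightly, we may assume that it is smooth. If $\delta\equiv0$, take $\psi=1$. Otherwise take, on each component of $\Gamma$, a positive principal eigenfunction of $A_\Gamma-V$. In both cases $(A_\Gamma-V)\psi\ge\mu(V)\psi$. Proposition 2(b) gives
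$$\mathcal M(M\psi)\ge MA_\Gamma\psi-r(\cdot,M\psi)-o(M)\ge\mu(V)M\psi-o(M),$$
which proves (16).

*Assume (L$_+$).* Minimize the quadratic form in (L$_+$) subject to $\int_\Omega z^2+\int_\Gamma z^2=1$. We do this over $H^1(\Omega)$, requiring a trace in $H^1(\Gamma)$ if $\delta>0$. By compactness there is a minimizer, and replacing it by its modulus we may take $z\ge0$. By elliptic regularity it is a smooth solution of
$$Az+a_0z=\lambda_1z\ \text{ in }\Omega,\qquad A_\Gamma z+d\,\partial_\nu z-b_0z=\lambda_1z\ \text{ on }\Gamma,$$
where $\lambda_1$ is the minimum.

The strong maximum principle gives $z>0$ in $\Omega$. At a zero of $z$ on $\Gamma$ we would have $A_\Gamma z\le0$ and, by Hopf's lemma, $\partial_\nu z<0$. This contradicts the boundary equation. So $z>0$ on $\overline\Omega$, and (L$_+$) gives $\lambda_1>0$.

For large $M$ we then have $A(Mz)+h(Mz)\ge0$. With $\psi=z|_\Gamma$, comparison gives $N(M\psi)\ge Md\,\partial_\nu z$. This proves (16) with $c=\lambda_1/2$.

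*The attractor.* By (16), $(M_0+M_1e^{-ct})\psi$ is a supersolution for every $M_1\ge0$. Take $M_1=\|\varphi_0\|_\infty/\min\psi$ and apply Lemma 1. The same argument for $-u$ then gives global existence and (2).

By (2) and (7), there is an absorbing set that is bounded in every $C^k(\Gamma)$. Its limit set is the global attractor $\mathcal A$ in $C(\Gamma)$ (see [Ha]). Interpolation gives attraction in every $C^k(\Gamma)$.

The energy is continuous on $\mathcal A$. By (8), the backward limit set of each complete orbit in $\mathcal A$ consists of equilibria. Since $\mathcal A$ is the union of all bounded complete orbits, it is the unstable set of the set of equilibria.

For the dimension we use the usual smoothing argument (cf. [EMZ]). Let $S$ be the time-one map. By (5), (6) and Gronwall's inequality,
$$\|S\varphi_1-S\varphi_2\|_{C^{1/2}}\le K\|\varphi_1-\varphi_2\|_\infty\qquad\text{on }\mathcal A.$$
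Cover the ball of radius $K$ in $C^{1/2}(\Gamma)$ by $n_0$ sets of diameter at most $1/2$ in the sup norm. Then the image under $S$ of any subset of $\mathcal A$ of diameter at most $\varepsilon$ is covered by $n_0$ sets of diameter at most $\varepsilon/2$.

Since $S\mathcal A=\mathcal A$, the fractal dimension of $\mathcal A$ in $C(\Gamma)$ is at most $\log_2n_0$. On $\mathcal A$, interpolation gives $\|\varphi_1-\varphi_2\|_{C^k}\le C_k\|\varphi_1-\varphi_2\|_\infty^{1/2}$. So the dimension is also finite in $C^k(\Gamma)$.

Convergence follows from (2) and Theorem A. ∎

### Proof of Theorem B(b)

By Proposition 2(c),
$$\begin{aligned}\mathcal E(M\psi)&\le\int_\Gamma\Big(\frac{M^2}2\delta|\nabla_\Gamma\psi|^2-\int_0^{M\psi}r(x,s)\,ds\Big)+o(M^2)\\&\le\frac{M^2}2\int_\Gamma\big(\delta|\nabla_\Gamma\psi|^2-V\psi^2\big)+o(M^2).\end{aligned}$$
Thus $\mathcal E(M\psi)\to-\infty$.

Suppose that a number $R$ as in the statement existed. By (7), every solution with smooth data would eventually have energy at least $-C(R)$. By (8), this is impossible for the solution starting at $M\psi$ with $M$ large. ∎

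### Proof of Theorem C

**(a)** We first check that $\int^\infty ds/(\beta(s)+Cs)=\infty$. This is clear if $\beta(s)\ge s$ for all large $s$. Otherwise $\beta(s_i)\le s_i$ along a sequence $s_i\to\infty$, and each interval $[s_i/2,s_i]$ contributes at least $1/(2+2C)$.

Take $C$ from Proposition 2(a). The solution of $M'=\beta(M)+CM$ with large initial value is then global, and it is a spatially constant supersolution. Lemma 1, applied to $u$ and to $-u$, bounds $\varphi$ on finite time intervals.

**(b)** We have $s/(2\beta(s))\le\int_{s/2}^sdt/\beta(t)\to0$, so $\beta(s)/s\to\infty$. By Proposition 2(a), for large $M$,
$$\mathcal M(M)\le-\beta(M)+CM\le-\beta(M)/2.$$
The solution of $M'=\beta(M)/2$ with large initial value is therefore a subsolution, and it blows up in finite time. Apply Lemma 1. ∎

### Proof of Corollary D

For both signs,
$$P(s)=\sqrt{\frac{2a}{p+1}}\,s^{(p+1)/2}+o(s),\qquad Q(s)=\frac{2s}{p+3}+o(s).$$
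In case 1, $r/s\to-\infty$ uniformly, so Theorem B(a) applies. In case 2, $g-P\ge cs^q$ for large $s$, so Theorem C(b) applies.

In case 3, $g-P=o(s)$, so all solutions are global by Theorem C(a). Moreover $r/s\to H/(q+1)$ uniformly. By Theorem B, it remains to find the sign of $\mu_\delta:=\mu(H/(q+1))$.

At a point of $\Gamma$ farthest from the origin we have $H>0$. A test function supported near that point shows that $\mu_\delta<0$ for small $\delta\ge0$.

Suppose that $\int_{\Gamma_i}H\ge0$ and $\delta>0$. The indicator function of $\Gamma_i$ shows that $\mu_\delta\le0$. Equality would make it an eigenfunction with eigenvalue zero, so $H\equiv0$ on $\Gamma_i$. This is impossible for a compact hypersurface in $\mathbb R^n$. Hence $\mu_\delta<0$.

Suppose instead that all the integrals are negative. The function $\delta\mapsto\mu_\delta$ is concave and nondecreasing. By Poincaré's inequality on each component,
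$$\lim_{\delta\to\infty}\mu_\delta=\min_i\frac{-1}{(q+1)|\Gamma_i|}\int_{\Gamma_i}H>0.$$
So $\mu_\delta$ has exactly one zero $\delta_*>0$, and it changes sign there.

Balls give the first alternative. For the second, drill three disjoint parallel cylindrical tunnels of radius $\varepsilon$ through the unit ball of $\mathbb R^3$, with axes within $4\varepsilon$ of the centre. Round the six rims at scale $\varepsilon$. The resulting boundary is smooth and connected.

The spherical part contributes $8\pi+o(1)$ to $\int_\Gamma H$. Each tunnel has $H=-1/\varepsilon$ and contributes $-4\pi+o(1)$. The rims have area $O(\varepsilon^2)$ and curvature $O(1/\varepsilon)$. Thus $\int_\Gamma H=-4\pi+o(1)<0$ for small $\varepsilon$. ∎

## 6. Quasilinear surface diffusion

Let $p>n+1$ and let $\delta\in C^\infty(\Gamma\times\mathbb R)$ have positive infimum. Write
$$X_p=W^{2-2/p,p}(\Gamma),\qquad\mathbb E(I)=W^{1,p}(I;L^p(\Gamma))\cap L^p(I;W^{2,p}(\Gamma)).$$
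Consider
$$Au+h(u)=0,\qquad\varphi_t-\operatorname{div}_\Gamma(\delta(x,\varphi)\nabla_\Gamma\varphi)+\mathcal B(u)=\mathcal G(\varphi), \tag{17}$$
where $\mathcal B:H^{2-1/p,p}(\Omega)\to L^p(\Gamma)$ and $\mathcal G:X_p\to L^p(\Gamma)$ are locally Lipschitz.

For $\mathcal B=0$, [GM, Theorem 4.9] states that the boundary equation is locally well posed in $X_p$. That is, it has a unique maximal solution, which lies in $\mathbb E$ on compact time intervals and depends continuously on $\varphi_0$.

**Theorem E.** Under (H), problem (17) is locally well posed in $X_p$ for every such $\mathcal B$ and $\mathcal G$. If $\mathcal B=d\,\partial_\nu$ and $\mathcal G(\varphi)=g(\varphi)$, then a solution continues as long as $\|\varphi\|_\infty$ stays bounded, and Theorem C holds for (17).

*Proof.* By (3), (4) and elliptic regularity, $D:X_p\to H^{2-1/p,p}(\Omega)$ is Lipschitz on bounded sets. Local well-posedness follows from the quoted result with $\mathcal G-\mathcal B\circ D$ in place of $\mathcal G$.

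Now let $\mathcal B=d\,\partial_\nu$ and $\mathcal G=g$, and let $\varphi$ be bounded on $[0,T)\times\Gamma$ with $T<\infty$. Since $\Lambda$ has order one, $z=(1-\Delta_\Gamma)^{-1}\Lambda\varphi$ is bounded in $W^{1,q}(\Gamma)$ for every $q<\infty$. With $a=\delta(x,\varphi)$, the equation reads
$$\varphi_t-\operatorname{div}_\Gamma(a\nabla_\Gamma\varphi)=\operatorname{div}_\Gamma\nabla_\Gamma z-z+g(\varphi)-B(\varphi).$$
We apply three standard interior parabolic estimates in charts.

1. The coefficient $a$ is bounded and uniformly positive, and the data lie in every $L^q$. By the De Giorgi–Nash estimate [LSU, Ch. III], $\varphi$ is uniformly Hölder continuous on $[T/4,T)\times\Gamma$.
2. Hence $a$ is uniformly continuous there. The $L^q$ gradient estimate for divergence-form equations [Kr] gives $\nabla_\Gamma\varphi\in L^q((T/3,T)\times\Gamma)$ for every $q<\infty$.
3. Hence $|\nabla_\Gamma\varphi|^2$ and $\Lambda\varphi$ lie in $L^p$ there, and so does $\varphi_t-a\Delta_\Gamma\varphi$. The $L^p$ estimate for nondivergence equations with continuous coefficients [Kr] gives $\varphi\in\mathbb E((T/2,T))$.

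This space embeds in $C([T/2,T];X_p)$, so the solution continues past $T$.

Finally, since $p>n+1$, functions in $\mathbb E$ are Hölder continuous in time with values in $C^{1+\alpha}(\Gamma)$, for some $\alpha\in(0,1)$. So $a$ and $\varphi_t-a\Delta_\Gamma\varphi$ are Hölder continuous. By Schauder theory, solutions are classical for $t>0$.

The proof of Lemma 1 applies unchanged when one of the two functions is constant in space. These are the only comparisons used for Theorem C. ∎
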